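\documentclass[reqno,english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\cyl}{g_{\mathrm{cyl}}}
\newcommand{\no}{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Type II ancient Yamabe flows by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Daskalopoulos, del Pino and Sesum: the Yamabe flow on
$S^n$, $n\ge3$, has a rotationally symmetric type II ancient solution which splits into two
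round spheres as $t\to-\infty$, and whose Ricci curvature takes both signs. The solution is a
limit of flows that start from the sum of two bubbles. Along these flows the scalar curvature is
monotone between the neck and each pole. The Pohozaev identity and the maximum principle then
bound its oscillation in terms of the size of the neck, and the asymptotics follow from ordinary
differential equations. No spectral theory or fixed point argument is used. The estimates
are pointwise and imply those of the original theorem.
\end{abstract}

\section{Introduction}\label{sec-intro}

A family of metrics $\hat g(s)$ on a closed manifold of dimension $n\ge3$ is a
{\em Yamabe flow} if
\begin{equation}\label{eq-YF}
\partial_s\hat g=-\Scal(\hat g)\,\hat g ,
\end{equation}
where $\Scal$ is the scalar curvature. The flow is due to Hamilton. Its behavior forward in time
was analyzed by Chow \cite{Ch}, Ye \cite{Y}, Schwetlick and Struwe \cite{SS} and Brendle
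\cite{B1}, \cite{B2}. Much less is known about solutions with an infinite past.

\begin{definition}\label{defn-ancient}
A solution of \eqref{eq-YF} is ancient if it is defined for all sufficiently negative $s$. It is of
type I if $|s|\max|\Rm(\hat g(s))|$ stays bounded as $s\to-\infty$, and of type II otherwise.
\end{definition}

On $S^n$, the shrinking round metrics and the explicit solutions of King \cite{K} are of type I,
and further type I families were found in \cite{DPKS}. Daskalopoulos, del Pino and Sesum
\cite{DPS} discovered a type II solution, which in the distant past consists of two spheres and a
thin neck between them. The purpose of this article is to prove their theorem by elementary means.

\medskip

We work in cylindrical coordinates. Set
$$p=\frac{n+2}{n-2},\qquad \gamma=\frac{p-1}2=\frac2{n-2},\qquad \kappa=\frac{4(n-1)}{n-2},$$
and let $\cyl=dx^2+\gamma^{-2}g_{S^{n-1}}$ on $\R\times S^{n-1}$. For a positive function $u$ of
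$x$, the metric $g=u^{p-1}\cyl$ has scalar curvature $\kappa R$, where
\begin{equation}\label{eq-R}
R:=u^{-p}(u-u_{xx}).
\end{equation}
Now let $u$ depend on $t$ as well. For constants $T\in\R$ and $T'>0$, the metrics
\begin{equation}\label{eq-rescale}
\hat g(s)=\kappa\,(T-s)\,g(t),\qquad T-s=T'e^{-(p-1)t/p},
\end{equation}
solve \eqref{eq-YF} if and only if
\begin{equation}\label{eq-u}
(u^p)_t=u_{xx}-u+u^p,\qquad\mbox{that is,}\qquad p\,u_t=(1-R)\,u .
\end{equation}
Note that $R=(T-s)\Scal(\hat g(s))$. The round sphere corresponds to the steady state, or
{\em bubble},
\begin{equation}\label{eq-w}
w(x)=Ae^{-|x|}\big(1+e^{-2\gamma|x|}\big)^{-1/\gamma},\qquad A=\big(2(p+1)\big)^{\frac1{p-1}} .
\end{equation}
It satisfies $w'=-w\tanh(\gamma x)$, $w(0)^{p-1}=(p+1)/2$ and
$w(0)e^{-|x|}\le w\le Ae^{-|x|}$. We put
\begin{equation}\label{eq-b}
z[a](x):=w(x-a)+w(x+a),\qquad I:=p\int_\R w^{p-1}w'^2\,dx,\qquad b:=\frac{2A^2}{I}.
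\end{equation}

We will prove the following form of the theorem.

\begin{theorem}\label{thm-main}
Let $n\ge3$ and fix $\mu\in(0,1)$ with $\mu\le\gamma$. There are constants $t_0<0$ and $C$,
depending only on $n$ and $\mu$, and a positive solution $u$ of \eqref{eq-u} on
$\R\times(-\infty,t_0]$, even in $x$, of the form
$$u=z+\psi,\qquad z=z[\xi(t)],\qquad \xi(t)=\tfrac12\log(2b|t|)+h(t),$$
where
\begin{equation}\label{eq-main1}
|h|+|t|\,|\dot h|\le C|t|^{-\mu},\qquad |\psi_t|\le C|t|^{-1}z,
\end{equation}
and
\begin{equation}\label{eq-main2}
\begin{aligned}
|\psi|+|\psi_x|+|\psi_{xx}|&\le C|t|^{-1}z^{2\mu-1},&
|\psi_{xx}-\psi|&\le C|t|^{-1}z^{p-2}&&\mbox{if }|x|\le\xi,\\
|\psi|+|\psi_x|+|\psi_{xx}|&\le C|t|^{-1}z,&
|\psi_{xx}-\psi|&\le C|t|^{-1}z^{p}&&\mbox{if }|x|\ge\xi.
\end{aligned}
\end{equation}
The metrics \eqref{eq-rescale} extend to a smooth, rotationally symmetric ancient solution of
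\eqref{eq-YF} on $S^n$. This solution is of type II, and for every $t\le t_0$ its Ricci tensor has
eigenvalues of both signs at $x=0$.
\end{theorem}

In \cite{DPS} the solution is written as $(1+\eta(t))z+\psi$, and $\psi$, $h$, $\eta$ are bounded
in weighted Sobolev and supremum norms. Here $\eta\equiv0$, and Corollary \ref{cor-norms} shows
that \eqref{eq-main1}--\eqref{eq-main2} imply those bounds. Thus Theorem \ref{thm-main} contains
the main theorem of \cite{DPS}. We do not consider the extension to towers of more than two
spheres that is described there.

The proof in \cite{DPS} is a gluing construction. It develops a linear theory for ancient
solutions modulo two eigenfunctions, and then solves three nested fixed point problems, for
$\psi$, $\eta$ and $h$. The recent solutions of Chen, Kim and Musso \cite{CKM}, which in general
have no rotational symmetry, are also obtained by gluing. Our argument has three steps instead.

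\begin{itemize}
\item We run the Yamabe flow from $z[L]$, with $L$ large, and rescale it at its own extinction
time. The function $R$ is initially increasing in $x>0$, and it remains so. The choice of
rescaling forces $R$ to take the value $1$ at all times, which disposes of the unstable mode.

\item Let $\eps=u(0,t)$. The Pohozaev identity bounds $\int_0^\infty R_xu^{p+1}dx$ by $C\eps^2$.
Since the integrand has a sign, $R$ is nearly constant where $u$ is not small. The maximum
principle extends this to the neck and the poles. It gives $|R-1|\le C\eps^2$, up to a term that
disappears as $L\to\infty$.

\item With this bound, \eqref{eq-R} is an ordinary differential equation which determines the shape
of $u$ at each time. The Pohozaev identity, used once more, gives the speed of the bubbles.
\end{itemize}

The individual tools are known. Taking a limit of older and older flows is the method used for
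ancient ovals and pancakes in mean curvature flow \cite{W}, \cite{HH}, \cite{BLT}, and, together
with barriers, for the type I solutions in \cite{DPKS}. The second step is a quantitative version
of the obstruction of Kazdan and Warner \cite{KW} to monotone scalar curvature; see \cite{KMPS}
for the Pohozaev identity in cylindrical coordinates. Maximum principles for functions of two
points are surveyed in \cite{B3}. The ansatz $z[\xi]$, and the device of fixing $\xi$ by an
orthogonality condition, are taken from \cite{DPS}. What appears to be new is the observation
that monotonicity of $R$ can replace the linear theory.

\section{The set up of the problem}\label{sec-setup}

\subsection{Notation and standard facts}

Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $n$ and $\mu$. We identify
$\R\times S^{n-1}$ with $S^n$ minus two poles $x=\pm\infty$, so that $w^{p-1}\cyl$ is a round
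metric. We call $u$ {\em regular} if $u/w$ extends to a smooth positive function on $S^n$; for
solutions, smoothness in $t$ is included. Translates of $w$, and their sums, are regular. Write
$q:=u_x/u$. Since $e^{-\gamma x}$ is a stereographic radius at the pole $x=\infty$, a regular $u$
has the following behavior as $x\to\infty$, locally uniformly in $t$: the function $e^xu$ has a
positive limit, $q\to-1$, and $e^{\gamma x}(|R-R(\infty)|+|R_x|)$ is bounded.

The Laplacian of $g$ acts on functions of $x$ by $\Delta f=u^{-p-1}(u^2f_x)_x$. Differentiating
\eqref{eq-R} along \eqref{eq-u} gives
\begin{equation}\label{eq-Rt}
(p\,\partial_t-\Delta)R=(p-1)R(R-1).
\end{equation}
Apart from the maximum principle, we use three standard facts.

\begin{itemize}
\item[(S1)] A smooth metric on $S^n$ generates a unique solution of \eqref{eq-YF} on a maximal
interval $[0,T)$, and $\partial_s\Scal=(n-1)\Delta_{\hat g}\Scal+\Scal^2$. See \cite{Ch}, \cite{Y}.

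\item[(S2)] Suppose that the conformal factor of a solution of \eqref{eq-YF} or \eqref{eq-u}, relative
to the round metric, lies between two positive constants for $t_1\le t<t_2$. Then all its
derivatives are bounded for $t_1+\delta\le t<t_2$, in terms of these constants and $\delta>0$.
This follows from the Krylov--Safonov and Schauder estimates \cite{L}.

\item[(S3)] (Sturm's theorem \cite{A}.) Let $V$ be a smooth solution of $V_t=a_2V_{xx}+a_0V$ on
$[-X,X]\times[0,t_1]$, with smooth coefficients, $a_2>0$ and $V(\pm X,t)\ne0$ for all $t$. Then
the number of sign changes of $V(\cdot,t)$ does not increase with $t$.
\end{itemize}

\subsection{Admissible solutions}

\begin{definition}\label{defn-adm}
An even regular function $u$ is admissible if
\begin{itemize}
\item[\rm(A1)] $R_x\ge0$ on $[0,\infty)$;
\item[\rm(A2)] $0\le R(0)\le1\le R(\infty)$;
\item[\rm(A3)] $u(x)\ge\min\{u(x_1),u(x_2)\}$ whenever $0\le x_1\le x\le x_2$.
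\end{itemize}
A solution of \eqref{eq-u} is admissible if it is so at each time. We always write $\eps$ for the
value of $u$ at $x=0$.
\end{definition}

These conditions are preserved under smooth convergence on $S^n$. By \eqref{eq-u} and (A2), an
admissible solution satisfies
\begin{equation}\label{eq-epsdot}
0\le\dot\eps\le\eps/p .
\end{equation}

\begin{lem}[Pohozaev identity]\label{lem-poh}
If $u$ is admissible, then for $x\ge0$
\begin{equation}\label{eq-poh}
0\le u^2-u_x^2-\frac2{p+1}Ru^{p+1}=\frac2{p+1}\int_x^\infty R_xu^{p+1}\,dx\le\eps^2 .
\end{equation}
In particular $|u_x|\le u$, and for $0\le y\le x$
\begin{equation}\label{eq-bulk}
R(x)-R(y)\le\frac{p+1}2\,\frac{\eps^2}{\min\{u(x),u(y)\}^{p+1}} .
\end{equation}
\end{lem}

\begin{proof}
The two sides of the identity vanish at infinity and have the same derivative, by \eqref{eq-R}.
By (A1) the integral is nonnegative and is largest at $x=0$, where the other side is at most
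$\eps^2$. Restricting the integral to $[y,x]$ and using (A3) gives \eqref{eq-bulk}.
\end{proof}

\subsection{Norms}

We recall the norms of \cite{DPS}; they play no role outside this subsection. Fix $\sigma\ge2$ and
$\theta>0$. Let $\alpha_\sigma=z^{(2\gamma+\theta)\sigma}$ for $|x|\le\xi$, and
$\alpha_\sigma=z^{n\gamma-\sigma}$ for $|x|>\xi$. With $\Lambda_\tau=\R\times[\tau,\tau+1]$, set
\begin{align*}
N(\tau)={}&\Big(\iint_{\Lambda_\tau}\big[(\psi^2+\psi_t^2)z^{p-1}+\psi_x^2+\psi_{xx}^2
+(\psi_{xx}-\psi)^2z^{1-p}\big]\Big)^{1/2}\\
&+\Big(\iint_{\Lambda_\tau}\big(|\psi|+|\psi_t|+|\psi_x|+|\psi_{xx}|\big)^\sigma
\alpha_\sigma\Big)^{1/\sigma}\\
&+\sup_{\Lambda_\tau\cap\{|x|\le\xi\}}|\psi|+\sup_{\Lambda_\tau\cap\{|x|>\xi\}}|\psi|/z .
\end{align*}
Up to equivalence, the norms are
\begin{align*}
\|\psi\|^\nu_{*,2,\sigma,t_0}&=\sup_{\tau\le t_0-1}|\tau|^\nu N(\tau),\\
\|h\|^{\mu,1+\mu}_{1,\sigma,t_0}&=\sup_{t\le t_0}|t|^\mu|h(t)|
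+\sup_{\tau\le t_0-1}|\tau|^{1+\mu}\|\dot h\|_{L^\sigma(\tau,\tau+1)} .
\end{align*}
The theorem of \cite{DPS} asserts that these, and a similar norm of $\eta$, are finite for
$\sigma=n+2$ and for some $\mu>0$ and $\nu\in(\frac12,1)$ depending on $n$.

\begin{corollary}\label{cor-norms}
For the solution of Theorem \ref{thm-main}, both norms are finite for every $\nu<(1+\mu)/2$.
\end{corollary}

\begin{proof}
The claim for $h$ follows from \eqref{eq-main1}. Let
$$D=|\psi|+|\psi_t|+|\psi_x|+|\psi_{xx}|+z^{-\gamma}|\psi_{xx}-\psi| .$$
For $|x|\le\xi$ we have $c|t|^{-1/2}\le z\le C$. Since $p-2-\gamma=\gamma-1\ge\mu-1$, the theorem
gives $D\le C|t|^{-1}z^{\mu-1}\le C|t|^{-(1+\mu)/2}$ there. This region has length $O(\log|t|)$, and
$z^{p-1}$ and $\alpha_\sigma$ are bounded on it. For $|x|>\xi$ we have $D\le C|t|^{-1}z$, and the
integrals of $z^2$ and of $z^\sigma\alpha_\sigma=z^{n\gamma}$ over this region are bounded. Hence
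$N(\tau)=O(|\tau|^{-(1+\mu)/2}\log|\tau|)$ as $\tau\to-\infty$.
\end{proof}

\section{The approximating solutions}\label{sec-approx}

The following estimate is the heart of the proof.

\begin{prop}\label{prop-curv}
There is a constant $K=K(n)$ with the following property. For every large $L$, equation
\eqref{eq-u} has an admissible solution $u^L$ on $\R\times[0,\infty)$ such that $\eps(0)\le2w(L)$ and
\begin{equation}\label{eq-curv}
\|R(\cdot,t)-1\|_{L^\infty}\le3K\eps(t)^2+3\cdot2^pe^{-t}\qquad\mbox{whenever }K\eps(t)^2\le1 .
\end{equation}
\end{prop}

We first construct the solutions, and then prove \eqref{eq-curv}.

\subsection{Existence}

\begin{lem}\label{lem-exist}
For every large $L$ there are $\lambda\in[\frac12,1]$ and an admissible solution of \eqref{eq-u} on
$\R\times[0,\infty)$ with $u(\cdot,0)=\lambda z[L]$ and $R(\cdot,0)\le2^{p-1}$.
\end{lem}

\begin{proof}
{\bf (a)} {\em The initial metric.} For $z=z[L]$ we have
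$$R=\frac{1+\vartheta^p}{(1+\vartheta)^p},\qquad \vartheta:=\frac{w(x+L)}{w(x-L)} .$$
On $x\ge0$ the function $\vartheta$ takes values in $(0,1]$, and it is decreasing because
$(\log\vartheta)_x=\tanh\gamma(x-L)-\tanh\gamma(x+L)<0$. The expression for $R$ is decreasing in
$\vartheta\in(0,1]$. Therefore $R_x\ge0$ on $[0,\infty)$, and $2^{1-p}\le R\le1$.

Next, fix $M$ with $2w(M)<1$. On $(0,L-M]$ we have $z_{xx}\ge z-z^p>0$, and so $z_x>0$. On
$[L,\infty)$ we have $z_x<0$. Finally $z(L+\cdot)\to w$ in $C^2([-M,M])$ as $L\to\infty$, and the only
zero of $w'$ is simple. So for large $L$ the function $z_x$ changes sign exactly once in
$(0,\infty)$.

\smallskip
\no{\bf (b)} {\em The flow, and {\rm(A2)}.} Let $\hat g(s)$, $0\le s<T$, be the maximal Yamabe flow
starting from $z^{p-1}\cyl$. By uniqueness it is rotationally symmetric and even. We compare its
scalar curvature with solutions of $\dot\rho=\rho^2$, using (S1). This shows that $\Scal>0$, that
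$T<\infty$, and that
$$\min\Scal(\hat g(s))\le\frac1{T-s}\le\max\Scal(\hat g(s)),\qquad0\le s<T .$$
Indeed, if the first inequality failed, $\Scal$ would blow up before time $T$. If the second
failed, $\Scal$ would stay bounded up to time $T$. The conformal factor would then stay between two
positive constants, and by (S2) the flow would continue past $T$.

Define $u$ by \eqref{eq-rescale} with $T'=T$. It solves \eqref{eq-u} for all $t\ge0$, and
$0<\min R\le1\le\max R$ at each time. Initially $u=\lambda z$ for a constant $\lambda$, so that
$(2\lambda)^{1-p}\le R\le\lambda^{1-p}$. This forces $\frac12\le\lambda\le1$, and hence
$R(\cdot,0)\le2^{p-1}$. Condition (A2) will follow from (A1).

\smallskip
\no{\bf (c)} {\em Conditions {\rm(A1)} and {\rm(A3)}.} Fix $t_1>0$. By \eqref{eq-Rt}, the function
$S=R_x$ satisfies
$$pS_t=u^{1-p}\big(S_{xx}+(3-p)qS_x\big)
+\Big[2u^{1-p}\big(q_x-(p-1)q^2\big)+(p-1)(2R-1)\Big]S .$$
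As $x\to\infty$ we have $q^2\to1$ and $q_x=1-q^2-Ru^{p-1}\to0$. So the square bracket is bounded
above on $[0,\infty)\times[0,t_1]$. Since $S\ge0$ initially, and $S$ vanishes at $x=0$ and at
infinity, the maximum principle gives $S\ge0$.

Differentiating \eqref{eq-u} shows that $V=u_x$ solves an equation as in (S3). It is odd, it is
negative for $x\ge X$ and $t\le t_1$ if $X$ is large, and it has three sign changes initially.
Hence it changes sign at most once in $(0,\infty)$ at later times, which gives (A3).
\end{proof}

\subsection{Proof of Proposition \ref{prop-curv}}

Let $u=u^L$ be given by Lemma \ref{lem-exist}. Inequality \eqref{eq-bulk} controls $R$ where $u$ is
not small. To reach the neck and the poles we use the function
$$\phi(u):=\frac{u^{1/n}}{1+u^{1/n}}\in(0,1).$$
It satisfies $0<u\phi'\le1$, and $u^2\phi'=\frac1nu^{1-1/n}\phi^2$ is increasing in $u$. By
\eqref{eq-R} and \eqref{eq-u},
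\begin{equation}\label{eq-phi}
(p\,\partial_t-\Delta)\phi(u)=u\phi'-u^{2-p}\phi'-u^{-p-1}(u^2\phi')'\,u_x^2\le1-\chi(u),
\end{equation}
where $\chi(u):=u^{2-p}\phi'(u)>0$. Since $1/n<p-1$, we have $\chi(u)\to\infty$ as $u\to0$. Choose
$u_*=u_*(n)>0$ such that
$$\chi>C_1:=3(p-1)(7+6\cdot2^p)+2+3p\quad\mbox{on }(0,u_*],$$
and set $K:=\frac{p+1}2u_*^{-p-1}$.

Fix $t_1$ with $K\eps(t_1)^2\le1$. For $x,y\in[0,\infty]$ and $0\le t\le t_1$, define
$m(t):=K\eps(t_1)^2+2^pe^{-t}$ and
$$Z(x,y,t):=R(x,t)-R(y,t)+m(t)\big[\phi(u(x,t))+\phi(u(y,t))-3\big].$$
At any time when $Z\le0$, the oscillation of $R$ is at most $3m$, so $|R-1|\le3m$ by (A2). It is
therefore enough to show that $Z<0$. This holds at $t=0$, where $0<R\le2^{p-1}<m$.

Suppose that $Z$ first vanishes at time $t$, at a point $(x,y)$. Then $x$ maximizes $R+m\phi(u)$,
and $y$ maximizes $-R+m\phi(u)$. By evenness these are maxima over all of $S^n$. Neither is at a pole,
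since $\phi(u)$ decays like $e^{-x/n}$, while $R-R(\infty)$ decays at least like $e^{-\gamma x}$ and
$\gamma>1/n$. So both functions have nonpositive Laplacian at their maximum points, and
$Z_t\ge0$. Moreover, at this time,
$$m\le R(x)-R(y)\le3m,\qquad R\le1+3m,\qquad m\le1+2^p,\qquad0\le-\dot m\le m .$$
From \eqref{eq-Rt} and \eqref{eq-phi} we obtain
\begin{align*}
0&\le(p-1)\big(R(x)-R(y)\big)\big(R(x)+R(y)-1\big)+m\big[2-\chi(u(x))-\chi(u(y))\big]+3pm\\
&\le m\big[C_1-\chi(u(x))-\chi(u(y))\big].
\end{align*}
Thus $u(x),u(y)>u_*$. Also $y<x$, by (A1). Now \eqref{eq-bulk} and \eqref{eq-epsdot} give
$$R(x)-R(y)\le K\eps(t)^2\le K\eps(t_1)^2<m,$$
which is a contradiction. \qed

\section{Solving for $\xi$}\label{sec-xi}

In this section $u$ is admissible and satisfies
\begin{equation}\label{eq-pinch}
\eps\le\eps_0,\qquad\|R-1\|_{L^\infty}\le4K\eps^2 .
\end{equation}
The constant $\eps_0=\eps_0(n,\mu)\in(0,1)$ will be decreased finitely many times. From the start we
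require $4K\eps_0^2\le\frac12$, so that $\frac12\le R\le\frac32$.

\begin{prop}\label{prop-xi}
Let $u$ be an admissible solution of \eqref{eq-u} which satisfies \eqref{eq-pinch} on a time
interval. Then there is a smooth function $\xi(t)$ on this interval such that $z=z[\xi]$ and
$\psi=u-z$ satisfy \eqref{eq-main2} with $\eps^2$ in place of $|t|^{-1}$, and
\begin{equation}\label{eq-neck}
|\psi|\le C\eps^{2\mu}z\le\tfrac12z,\qquad\eps=2Ae^{-\xi}\big(1+O(\eps^{2\mu})\big).
\end{equation}
Moreover,
\begin{equation}\label{eq-motion}
\frac d{dt}e^{2\xi}=-2b+O(\eps^{2\mu})\le-b .
\end{equation}
\end{prop}

\subsection{Estimates at a fixed time}

\begin{lem}\label{lem-shape}
An admissible function satisfying \eqref{eq-pinch} has a unique maximum point $\zeta$ in
$[0,\infty)$. With $\xi=\zeta$, the estimates \eqref{eq-neck} hold, and \eqref{eq-main2} holds with
$\eps^2$ in place of $|t|^{-1}$.
\end{lem}

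\begin{proof}
By symmetry we may take $x\ge0$. Let $\zeta$ be a maximum point, and write $w_1=w(x-\zeta)$,
$w_2=w(x+\zeta)$, $z=w_1+w_2\le2w_1$ and $\psi=u-z$. Put $\beta:=2\mu-1$, so that $|\beta|<1$ and
$\beta\le p-2$. Fix $M=M(n,\mu)>0$ such that
\begin{equation}\label{eq-M}
(2p+1)\big(2w(M)\big)^{p-1}\le\tfrac12(1-|\beta|).
\end{equation}

\no{\bf (a)} {\em The region $|x-\zeta|\le M$.} At $\zeta$ we have $u_x=0$ and $u_{xx}\le0$. So
$Ru^{p-1}\ge1$ there, and $u(\zeta)\ge c$. Dividing \eqref{eq-poh} by $u(\zeta)^2$ gives
$$u(\zeta)=w(0)+O(\eps^2).$$
In particular $u_{xx}(\zeta)<0$, and $\zeta$ is unique by (A3). From $|u_x|\le u$ we get
$e^{-\zeta}\le C\eps$, so we may assume that $\zeta>M$.

The functions $u$ and $w_1$ solve $f''=f-f^p+O(\eps^2)$, and their Cauchy data at $\zeta$ differ by
$O(\eps^2)$. By Gronwall's inequality, $|u-w_1|\le C\eps^2$ for $|x-\zeta|\le M$. The bounds for $w$
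give
\begin{equation}\label{eq-w2}
w_2\le Ce^{-2\zeta}z^{-1}\ \ \mbox{for }x\ge0,\qquad w_2\le Ce^{-2\zeta}w_1\ \ \mbox{for }x\ge\zeta-M .
\end{equation}
Hence $|\psi|\le C\eps^2$ for $|x-\zeta|\le M$. By (A3), $u$ is monotone on each side of $\zeta$, so
that $u,z\le2w(M)$ for $|x-\zeta|\ge M$.

\smallskip
\no{\bf (b)} {\em The neck $J=\{|x|\le\zeta-M\}$.} By \eqref{eq-R},
\begin{equation}\label{eq-psi}
-\psi_{xx}+(1-P)\psi=F,
\end{equation}
where
$$P:=R\,\frac{u^p-z^p}{u-z},\qquad F:=(R-1)z^p+z^p-w_1^p-w_2^p .$$
Here $0\le P\le2p\max\{u,z\}^{p-1}$, so \eqref{eq-M} gives
$P+z^{p-1}\le\frac12(1-|\beta|)$ on $J$. Also
\begin{equation}\label{eq-F}
|F|\le C(\eps^2z^p+z^{p-1}w_2)\le C(\eps^2z^p+e^{-2\zeta}z^{p-2}).
\end{equation}
On $J$ we have $z\ge ce^{-\zeta}$, and so $|F|\le C\eps^{\min\{2,p\}}$. By (a) and the maximum
principle, $|\psi|\le C\eps^{\min\{2,p\}}$ on $J$. Since $p>1$, this shows that
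$2w(\zeta)=\eps-\psi(0)\ge\eps/2$. Therefore
\begin{equation}\label{eq-zlow}
z\ge c\,\eps\qquad\mbox{on }[0,\zeta].
\end{equation}

We now improve the bound for $\psi$. Since $|z_x|\le z$ and $|z_{xx}-z|\le z^p$,
$$-(z^\beta)_{xx}+(1-P)z^\beta
\ge\Big[(1-\beta)\Big(1+\beta\frac{z_x^2}{z^2}\Big)-z^{p-1}-P\Big]z^\beta
\ge\tfrac12(1-|\beta|)\,z^\beta$$
on $J$. By \eqref{eq-F}, $|F|\le C\eps^2z^{p-2}\le C\eps^2z^\beta$. Thus a multiple of
$\eps^2z^\beta$ is a barrier for $\pm\psi$ on $J$. Together with (a), this gives
$|\psi|\le C\eps^2z^\beta$ on $[0,\zeta]$.

\smallskip
\no{\bf (c)} {\em The region $x\ge\zeta+M$.} The functions
$$W_\pm:=(1\pm4K\eps^2)^{-\frac1{p-1}}\,w(x-\zeta\mp C_2\eps^2)$$
solve $-W''+W=(1\pm4K\eps^2)W^p$. So $W_+$ is a supersolution and $W_-$ is a subsolution of
$-f''+f=Rf^p$. Since $w'(M)<0$, by (a) we can fix $C_2$ so that $W_-\le u\le W_+$ at $x=\zeta+M$. In
the present region all three functions are at most $2w(M)$ and tend to zero at infinity. By
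\eqref{eq-M}, the function $f-Rf^p$ is strictly increasing for $f\in[0,2w(M)]$. The maximum
principle gives $W_-\le u\le W_+$, and hence $|u-w_1|\le C\eps^2w_1$. With \eqref{eq-w2} and (a), we
find that $|\psi|\le C\eps^2z$ on $[\zeta,\infty)$.

\smallskip
\no{\bf (d)} {\em Conclusion.} By (b), (c) and \eqref{eq-zlow}, we have $|\psi|\le C\eps^{2\mu}z$
everywhere. Evaluating at $x=0$, and using \eqref{eq-w} and $\mu\le\gamma$, we obtain
\eqref{eq-neck}. It follows that $P\le Cz^{p-1}$. Then \eqref{eq-w2}, \eqref{eq-psi} and
\eqref{eq-F} bound $|\psi_{xx}-\psi|$ by $C\eps^2z^{p-2}$ on $[0,\zeta]$, and by $C\eps^2z^p$ on
$[\zeta,\infty)$. This gives the bounds for $\psi_{xx}$. Those for $\psi_x$ follow by interpolation
on unit intervals, because $z$ changes by a bounded factor on such intervals and $c\le z(\zeta)\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-xi}}

We keep the notation of Lemma \ref{lem-shape}. The point $\zeta(t)$ is continuous in $t$, being the
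unique maximum point. By the lemma and \eqref{eq-w2},
\begin{equation}\label{eq-close}
|u-w_1|+|u_x-\partial_xw_1|\le C\eps^2z^{-1},\qquad|u^p-w_1^p|\le C\eps^2z^{p-2}\qquad(x\ge0).
\end{equation}
Define
$$\Theta(a,t):=\int_0^\infty u^p(x,t)\,w'(x-a)\,dx .$$
For $|a-\zeta|\le1$ we have $|w'(x-a)|+|w''(x-a)|\le Cw_1$. Also $\int_0^\infty z^{p-1}\le C$ and
$\int_{-\infty}^0w_1^{p+1}\le C\eps^2$. So in $\Theta$ and $\Theta_a$ we may replace $u$ by $w_1$, and
integrate over $\R$, at the cost of an error $O(\eps^2)$. Since $\int_\R w^pw'=0$ and
$-\int_\R w^pw''=I$,
$$\Theta(\zeta,t)=O(\eps^2),\qquad\Theta_a(a,t)=I+O(\eps^2+|a-\zeta|).$$
Hence $\Theta(\cdot,t)$ has exactly one zero $\xi(t)$ in a neighborhood of $\zeta(t)$ of fixed size,
and $\xi=\zeta+O(\eps^2)$. By the implicit function theorem, $\xi$ is smooth.

Replacing $\zeta$ by $\xi$ changes $z$, $z_x$ and $z_{xx}$ by $O(\eps^2z)$, and changes $z_{xx}-z$ by
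$O(\eps^2z^p)$. So the estimates of Lemma \ref{lem-shape} remain valid for $\xi$.

It remains to compute $\dot\xi=-\Theta_t/\Theta_a$. By \eqref{eq-pinch} and \eqref{eq-close},
replacing $w'(x-\xi)$ by $u_x$ in $\Theta_t=\int_0^\infty(1-R)u^pw'(x-\xi)\,dx$ costs $O(\eps^4)$. The
resulting integrand is an exact derivative:
$$\int_0^\infty(1-R)u^pu_x\,dx=\int_0^\infty(u_{xx}-u+u^p)\,u_x\,dx
=\frac{\eps^2}2-\frac{\eps^{p+1}}{p+1}.$$
Since $2\mu\le\min\{2,p-1\}$, we conclude from \eqref{eq-neck} and \eqref{eq-b} that
$$\dot\xi=-\frac{\eps^2}{2I}\big(1+O(\eps^{2\mu})\big)=-b\,e^{-2\xi}\big(1+O(\eps^{2\mu})\big).$$
For small $\eps_0$ this is \eqref{eq-motion}. \qed

\begin{remark}\em
The theorem of \cite{DPS} asserts only that $b$ is a positive constant depending on $n$. The
expression for $b$ displayed in the arXiv version of that paper is $I^{-1}\int_0^\infty w^pe^{-x}dx$,
which differs from \eqref{eq-b}. The following formal computation, which we do not use, is an
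independent check of \eqref{eq-b}. Equation \eqref{eq-u} dissipates the energy
$E=\int(\frac12u_x^2+\frac12u^2-\frac1{p+1}u^{p+1})$ at the rate $p\int u^{p-1}u_t^2$. For
$u=z[\xi]$, to leading order, the energy is $2E(w)-2A^2e^{-2\xi}$ and the rate is $2I\dot\xi^2$. These
agree when $\dot\xi=-2A^2I^{-1}e^{-2\xi}$.
\end{remark}

\section{The ancient solution and its properties}\label{sec-ancient}

From now on $\eps_0$ is fixed.

\begin{prop}\label{prop-ancient}
There is an admissible solution of \eqref{eq-u} on $\R\times(-\infty,0]$ which satisfies
\eqref{eq-pinch} at all times.
\end{prop}

\begin{proof}
Consider the solution $u^L$ of Proposition \ref{prop-curv}, with $2w(L)<\eps_0$. We claim that
$\eps(t)$ reaches $\eps_0$ at some first time $t_L$. If not, then $0<\eps(0)\le\eps(t)<\eps_0$ for
all $t$, and \eqref{eq-curv} implies \eqref{eq-pinch} for all large $t$. But \eqref{eq-motion}
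cannot hold for all large $t$, since $e^{2\xi}>0$. This proves the claim. By \eqref{eq-epsdot},
$$t_L\ge p\log\frac{\eps_0}{2w(L)}\to\infty\qquad\mbox{as }L\to\infty .$$

Translate time so that $t_L$ becomes $0$. On $[-t_L,0]$ we then have
\begin{equation}\label{eq-shift}
\eps(t)\le\eps(0)=\eps_0,\qquad\|R(\cdot,t)-1\|_{L^\infty}\le3K\eps(t)^2+3\cdot2^pe^{-t-t_L}.
\end{equation}
For large $L$, Lemma \ref{lem-shape} applies at $t=0$. By \eqref{eq-neck}, $\zeta$ is bounded
independently of $L$, and $c\,w\le u^L(\cdot,0)\le Cw$. By \eqref{eq-u} and \eqref{eq-shift},
$|\partial_t\log u^L|\le C$. Thus on each compact time interval $u^L/w$ lies between two positive
constants independent of $L$. By (S2), a subsequence of $u^L/w$ converges smoothly on compact
subsets of $S^n\times(-\infty,0]$ to a positive function. The corresponding solution $u$ is
admissible, and \eqref{eq-shift} yields \eqref{eq-pinch} in the limit.
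\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u$ be given by Proposition \ref{prop-ancient} and $\xi$ by Proposition \ref{prop-xi}. Take
$t_0=-1$.

\smallskip
\no{\em The asymptotics.} Integrating \eqref{eq-motion} from $t$ to $0$ gives $e^{2\xi}\ge b|t|$. So
$\eps^2\le C|t|^{-1}$ by \eqref{eq-neck}, and \eqref{eq-main2} follows. Inserting this bound in
\eqref{eq-motion} and integrating again, we find for $t\le-1$ that
$$\frac d{dt}e^{2\xi}=-2b+O(|t|^{-\mu}),\qquad e^{2\xi}=2b|t|\big(1+O(|t|^{-\mu})\big).$$
Hence $h:=\xi-\frac12\log(2b|t|)$ satisfies $h=O(|t|^{-\mu})$ and
$\dot h=\dot\xi+\frac1{2|t|}=O(|t|^{-1-\mu})$. Finally,
$$|\psi_t|\le|u_t|+|z_t|\le\tfrac1p|R-1|\,u+|\dot\xi|\,z\le C|t|^{-1}z .$$
This proves \eqref{eq-main1}. Since $u$ is regular, \eqref{eq-rescale} with $T=0$ and $T'=1$ defines a
smooth, rotationally symmetric ancient Yamabe flow on $S^n$.

\smallskip
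\no{\em The Ricci curvature has both signs.} Write $g=dr^2+f^2g_{S^{n-1}}$, where $dr=u^\gamma dx$ and
$f=u^\gamma/\gamma$. Then $f_r=q$, and
$$\Ric(\partial_r,\partial_r)=-(n-1)\frac{f_{rr}}f=-(n-1)\gamma\,u^{1-p}q_x .$$
At $x=0$ we have $q_x=u_{xx}/u=1-R\eps^{p-1}$. Since $\eps<1$ and $R(0,t)\le1$,
\begin{equation}\label{eq-ric}
\Ric(\partial_r,\partial_r)\big|_{x=0}=-(n-1)\gamma\,\big(\eps^{1-p}-R(0,t)\big)<0 .
\end{equation}
The trace of $\Ric$ is $\kappa R\ge\kappa/2$, so there is also a positive eigenvalue at $x=0$.

\smallskip
\no{\em The solution is of type II.} Since $\eps^{1-p}\ge c|t|^\gamma$, we get from \eqref{eq-rescale} and
\eqref{eq-ric} that
$$|s|\max|\Rm(\hat g(s))|=\kappa^{-1}\max|\Rm(g(t))|\ge c|t|^{\gamma}-C .$$
The right hand side tends to infinity as $s\to-\infty$.
\end{proof}

\end{document}
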